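\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithmic}
\usepackage{algorithm}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\n}[1]{\|#1\|}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\la}{\lambda}
\newcommand{\D}{\Delta}
\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H^2}
\newcommand{\M}{\mathcal M}

\begin{document}
\title{Adaptive gradient descent in negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Adaptive gradient descent chooses its step size from the last two gradients, with no linesearch and no global Lipschitz constant. It is known to converge for convex functions in Euclidean space and on manifolds of nonnegative curvature. We settle the case of negative curvature. On the hyperbolic plane the method can cycle, even for a smooth convex function with a Lipschitz gradient and a unique minimizer. Smaller constants do not help: for every safety factor and every constant growth factor there is a cycle on some $\Hy\times\R^n$. We then damp the growth of the step size by the length of the path traveled so far. The resulting method converges on every complete manifold with curvature bounded below, without knowing the bound, for every convex function that has a locally Lipschitz gradient and a minimizer. If its length parameter is the curvature radius, then after a transient phase its $O(1/N)$ rate is the Euclidean one up to an absolute constant.
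\end{abstract}

\bigskip

We study the adaptive gradient descent (AdGD) of Malitsky and Mishchenko~\cite{MM20} on Riemannian manifolds. This method takes plain gradient steps. Each step size is bounded by a multiple of the previous one and by a fraction of the inverse Lipschitz constant observed along the last step. No step is rejected and no function value is computed. Nevertheless, in Euclidean space the method converges for every convex function that has a locally Lipschitz gradient and a minimizer. Proximal and primal-dual versions are given in~\cite{MM24,LTSP}.

Ansari-\"Onnestam and Malitsky~\cite{AM} extended AdGD to manifolds of nonnegative curvature. This leaves out hyperbolic spaces and positive definite matrices with the affine-invariant metric, which are the main settings of geodesically convex optimization. To our knowledge, it has been open whether the restriction on the curvature can be removed. The difficulty is that in negative curvature the square of the step length enters the law of cosines with a large factor, and the Euclidean energy cannot absorb it.

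We show that the restriction is real. With the constants of~\cite{MM20} or~\cite{AM}, AdGD has a periodic orbit on the hyperbolic plane (Theorem~\ref{th:plane}). Replacing its growth bound by any constant factor $\Gamma>1$, and its safety factor by any $c\in(0,1)$, still allows a periodic orbit on $\Hy\times\R^n$ (Theorem~\ref{th:all}). The reason is that long steps which leave in different directions add their lengths almost exactly, as they do in a tree. On the way back the step size has room to grow again.

We also give a remedy that keeps the form and the cost of the method. The allowed growth of the step size is made a decreasing function of the path length. The iterates then converge on every complete manifold with curvature bounded below (Theorem~\ref{th:main}), at an $O(1/N)$ rate that involves only a local Lipschitz constant (Theorem~\ref{th:rate}).

Earlier results for negative curvature need more information or stronger assumptions. The analyses of gradient descent in~\cite{ZS,MRP} use a known Lipschitz constant, and their rates for explicit steps contain a factor that grows with the curvature and with the distance to a solution. The adaptive rules in~\cite{FLP} use a linesearch. The learning-rate-free method of~\cite{DSN} is designed for stochastic problems with bounded gradients and uses the curvature bound. The linesearch-free methods of~\cite{PSWBM} obtain an $O(1/N)$ rate under generalized geodesic convexity, which is stronger than geodesic convexity.

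Several ingredients of our proofs are borrowed. Telescoping objective gaps weighted by the step sizes, in place of a descent property, is the technique of~\cite{MP,MM20}. The passage from square summable steps to convergence of the iterates is the quasi-Fej\'er argument used in~\cite{FLP}. Distances to hyperbolic half-spaces serve as building blocks for hard convex functions in~\cite{CB}.

Section~\ref{sec:prelim} fixes the notation and recalls the comparison inequality. Section~\ref{sec:damping} introduces the damped method and proves its convergence and its rate. Section~\ref{sec:cycles} constructs the two periodic orbits.

\section{Preliminaries}\label{sec:prelim}
Let $\M$ be a complete connected finite-dimensional Riemannian manifold with distance $d$. We consider the problem
\[
\min_{x\in\M} f(x),
\]
where
\begin{itemize}
\item the sectional curvature of $\M$ is at least $-\kappa$ for some $\kappa\ge0$;
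\item $f$ is convex along every geodesic and has a locally Lipschitz gradient;
\item $f$ has a minimizer $x^*$.
\end{itemize}
We call $L>0$ a Lipschitz constant on a set if $\n{\nabla f(y)-P\nabla f(x)}\le L\ell$ for every geodesic segment of length $\ell$ in this set, where $x,y$ are its endpoints and $P$ is the parallel transport along it. Closed balls are compact, so each of them has a Lipschitz constant.

All methods in this paper have the form
\begin{equation}\label{scheme}
x_{k+1}=\exp_{x_k}(-\la_kg_k),\qquad
\la_k=\min\Bigl\{\gamma_k\la_{k-1},\ \frac{c\,\ell_{k-1}}{\n{g_k-P_kg_{k-1}}}\Bigr\}\quad(k\ge1).
\end{equation}
Here $g_k=\nabla f(x_k)$, the step length is $\ell_k=\la_k\n{g_k}$, and $P_k$ is the parallel transport along the step from $x_{k-1}$ to $x_k$. A fraction with zero denominator is $+\infty$, and the method stops if $g_k=0$. We write $\theta_k=\la_k/\la_{k-1}$. AdGD is the choice $\gamma_k=\sqrt{1+\theta_{k-1}}$, with $c=1/2$ in~\cite{MM20} and $c=1/\sqrt2$ in~\cite{AM}.

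We need one fact from comparison geometry. Let $u\in T_x\M$ be the initial velocity of a minimizing geodesic $[0,1]\to\M$ from $x$ to $y$. Then for all $v\in T_x\M$
\begin{equation}\label{cosine}
d(\exp_xv,y)^2\le \n u^2-2\lr{u,v}+(1+\sqrt\kappa\,\n u)\n v^2 .
\end{equation}
This follows from the hinge version of Toponogov's theorem~\cite[Theorem~2.2]{CE} and \cite[Lemma~5]{ZS}, which gives the last coefficient as $t\coth t\le1+t$ with $t=\sqrt\kappa\,\n u$.

Put $\D_k=f(x_k)-f(x^*)$, $d_k=d(x_k,x^*)$ and $R=d_0$. For $x=x_k$ and $y=x^*$, convexity gives $\lr{g_k,u}\le-\D_k$. Hence every gradient step satisfies
\begin{equation}\label{dist}
\la_k\D_k\le\ell_kd_k,\qquad
d_{k+1}^2\le d_k^2-2\la_k\D_k+(1+\sqrt\kappa\,d_k)\,\ell_k^2 .
\end{equation}

\section{Damping}\label{sec:damping}
Algorithm~\ref{alg} is the scheme~\eqref{scheme} with $c=1/2$ and a growth factor that depends on the path length $s_k=\ell_0+\dots+\ell_{k-1}$.

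\begin{algorithm}[!ht]\caption{\textit{Adaptive gradient descent with damped growth}}\label{alg}
\begin{algorithmic}
\STATE {\bfseries Initialization:} Choose $x_0\in\M$, a length $\rho>0$, and $\la_0>0$ with $\ell_0=\la_0\n{g_0}\le\rho$. Set $x_1=\exp_{x_0}(-\la_0g_0)$ and $s_1=\ell_0$.
\STATE {\bfseries Main iteration:}
\STATE 1. Compute $g_k=\nabla f(x_k)$ and
\[
\eta_k=\frac13\Bigl(1+\frac{s_k}{\rho}\Bigr)^{-3/2},\qquad
\la_k=\min\Bigl\{(1+\eta_k)\la_{k-1},\ \frac{\ell_{k-1}}{2\n{g_k-P_kg_{k-1}}}\Bigr\}.
\]
\STATE 2. Set $x_{k+1}=\exp_{x_k}(-\la_kg_k)$, $\ell_k=\la_k\n{g_k}$ and $s_{k+1}=s_k+\ell_k$.
\end{algorithmic}
\end{algorithm}

Any $\rho>0$ gives convergence. When $\kappa>0$ is known, the natural choice is the curvature radius $\rho=1/\sqrt\kappa$.

\begin{remark}
An iteration costs one gradient and one exponential map. The vector $-\la_{k-1}P_kg_{k-1}$ is the final velocity of the previous step, so no general parallel transport is needed.
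\end{remark}

\begin{remark}
Some Euclidean rules use a prescribed summable sequence $(\eta_k)$, see~\cite{HVC}. This bounds the total growth of $\la_k$ in advance. Algorithm~\ref{alg} has no such bound. As long as the path stays shorter than a fixed length, $\eta_k$ stays above a positive constant and the step size may grow geometrically.
\end{remark}

Our first estimate involves only one step, so the curvature does not appear in it.

\begin{lemma}\label{lem:energy}
For all $N\ge0$ the iterates of Algorithm~\ref{alg} satisfy
\begin{equation}\label{energy}
\sum_{k=0}^N\ell_k^2\le4(\la_0\D_0+\ell_0^2)+4\sum_{k=1}^N\eta_k\la_{k-1}\D_{k-1}.
\end{equation}
\end{lemma}
\begin{proof}
Fix $k\ge1$ and write $\theta=\theta_k\le4/3$. In $T_{x_k}\M$ put
\[
v=-\la_{k-1}P_kg_{k-1},\qquad u=-\la_kg_k,\qquad z=u-\theta v=-\la_k(g_k-P_kg_{k-1}).
\]
Then $\n v=\ell_{k-1}$ and $\n u=\ell_k$, and the step size rule gives $\n z\le\n v/2$. The restriction of $f$ to the previous step is convex on $[0,1]$. Its derivative is $\lr{P_kg_{k-1},v}$ at $0$ and $\lr{g_k,v}$ at $1$. Therefore
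\[
\lr{z,v}\le0,\qquad \lr{u,v}\le\la_k(\D_{k-1}-\D_k).
\]
Next,
\[
\n u^2-\lr{u,v}=\theta(\theta-1)\n v^2+(2\theta-1)\lr{z,v}+\n z^2 .
\]
For $\theta\le1/2$ the right-hand side is at most $(0+\frac12+\frac14)\n v^2$. For $1/2\le\theta\le4/3$ it is at most $(\frac49+0+\frac14)\n v^2$. In both cases
\[
\ell_k^2\le\tfrac34\ell_{k-1}^2+\la_k(\D_{k-1}-\D_k).
\]
Let $E_k=\la_k\D_k+\frac34\ell_k^2$. Since $\la_k\le(1+\eta_k)\la_{k-1}$, we obtain
\[
E_k+\tfrac14\ell_k^2\le E_{k-1}+\eta_k\la_{k-1}\D_{k-1}.
\]
Summing over $k$ and using $E_N\ge0$ gives~\eqref{energy}.
\end{proof}

\begin{remark}
If $\kappa=0$, no damping is needed. For any $\eta_k\le1/3$ the last sum in~\eqref{energy} is absorbed by the terms $-2\la_k\D_k$ in~\eqref{dist}. Theorem~\ref{th:all} shows that for $\kappa>0$ no positive constant $\eta_k$ works on all manifolds.
\end{remark}

To state the convergence result, define
\[
Q(D)=\rho\bigl(7R+4\rho+6\sqrt{\rho D}\bigr),\qquad H(D)=R^2+(1+\sqrt\kappa\,D)\,Q(D).
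\]
The function $H$ is increasing, $H(0)>0$ and $H(D)=O(D^{3/2})$. Let $\bar D$ be the largest root of $D^2=H(D)$.

\begin{theorem}\label{th:main}
The sequence $(x_k)$ generated by Algorithm~\ref{alg} converges to a minimizer of $f$, and
\begin{equation}\label{bounds}
\sup_kd_k\le\bar D,\qquad \sum_k\ell_k^2\le\bar D^2,\qquad 2\sum_k\la_k\D_k\le\bar D^2 .
\end{equation}
Moreover,
\begin{equation}\label{radius}
\max\{R,\rho\}\le\bar D\le324\,(1+\sqrt\kappa\,\rho)^2\max\{R,\rho\}.
\end{equation}
\end{theorem}
We have not optimized the constant in~\eqref{radius}. The defining equation shows that $\bar D\to R$ as $\rho\to0$.

\begin{proof}
Let $D_N=\max_{k\le N}d_k$. For $1\le k\le N$ and $s\in[s_{k-1},s_k]$ we have
\[
d_{k-1}\le R+\min\{s,D_N\},\qquad \eta_k\le\tfrac13(1+s/\rho)^{-3/2}.
\]
The interval $[s_{k-1},s_k]$ has length $\ell_{k-1}$. Thus the first inequality in~\eqref{dist} yields
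\begin{align*}
\sum_{k=1}^N\eta_k\la_{k-1}\D_{k-1}
&\le\frac R3\int_0^\infty\Bigl(1+\frac s\rho\Bigr)^{-3/2}ds+\frac13\int_0^\infty\Bigl(\frac s\rho\Bigr)^{-3/2}\min\{s,D_N\}\,ds\\
&=\frac23\rho R+\frac43\rho\sqrt{\rho D_N}.
\end{align*}
Also $\la_0\D_0+\ell_0^2\le\rho(R+\rho)$. Lemma~\ref{lem:energy} now gives $\sum_{k=0}^N\ell_k^2\le Q(D_N)$. Summing the second inequality in~\eqref{dist}, we get
\[
d_j^2+2\sum_{k<j}\la_k\D_k\le H(D_N)\qquad(0\le j\le N+1).
\]
In particular $D_N^2\le H(D_N)$, so $D_N\le\bar D$. Since $Q(\bar D)\le H(\bar D)=\bar D^2$, all three bounds in~\eqref{bounds} follow.

Let $\bar R=\max\{R,\rho\}$. From $H(\bar R)\ge\bar R^2$ we get $\bar D\ge\bar R$. Consequently $Q(\bar D)\le17\rho\sqrt{\bar R\bar D}$, and
\[
\bar D^2=H(\bar D)\le(18+17\sqrt\kappa\,\rho)\,\bar D\sqrt{\bar R\bar D}.
\]
This proves~\eqref{radius}.

By~\eqref{bounds}, every step lies in the closed ball of radius $2\bar D$ around $x^*$. Let $L$ be a Lipschitz constant on this ball. Then
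\begin{equation}\label{lower}
\la_k\ge\min\{(1+\eta_k)\la_{k-1},\,1/(2L)\},
\end{equation}
so $\la_k\ge\min\{\la_0,1/(2L)\}$ for all $k$. By~\eqref{bounds}, $\D_k\to0$. Hence the bounded sequence $(x_k)$ has a cluster point $\bar x$ which is a minimizer. Apply~\eqref{dist} with $\bar x$ in place of $x^*$. It gives $d(x_{k+1},\bar x)^2\le d(x_k,\bar x)^2+C\ell_k^2$ with a constant $C$. Since $\sum_k\ell_k^2<\infty$, the sequence $d(x_k,\bar x)$ has a limit, and this limit is zero.
\end{proof}

For the rate we use a running average. Let $S_N=\la_0+\dots+\la_{N-1}$ and $X_1=x_0$. Let $X_{N+1}$ be the point at the fraction $\la_N/S_{N+1}$ of a minimizing geodesic from $X_N$ to $x_N$.

\begin{theorem}[convergence rate]\label{th:rate}
For all $N\ge1$, both $f(X_N)-f(x^*)$ and $\min_{k<N}\D_k$ are at most $\bar D^2/(2S_N)$. Let $L$ be a Lipschitz constant on the closed ball of radius $2\bar D$ around $x^*$, and put
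\[
B=\bar D/\rho,\qquad \Lambda=\max\Bigl\{0,\log\frac1{2L\la_0}\Bigr\}.
\]
There is an index $K\le CB^{3/2}(1+\Lambda+\log B)^2$, with an absolute constant $C$, such that $\la_k\ge1/(2L)$ for all $k\ge K$. In particular,
\[
f(X_N)-f(x^*)\le\frac{2L\bar D^2}{N}\qquad\text{for all }N\ge\max\{1,2K\}.
\]
\end{theorem}
\begin{proof}
By convexity and induction, $f(X_N)\le S_N^{-1}\sum_{k<N}\la_kf(x_k)$. So the first claim follows from~\eqref{bounds}.

Let $K\le\infty$ be the first index with $\la_K\ge1/(2L)$. By~\eqref{lower}, this inequality then holds for all later indices. Suppose $1\le j<K$. For $k\le j$ we have $\la_k<1/(2L)$. Therefore $\la_k=(1+\eta_k)\la_{k-1}$ for $1\le k\le j$, and the descent lemma along the step gives $\frac34\la_k\n{g_k}^2\le\D_k-\D_{k+1}$. Summation by parts yields
\[
\sum_{k<j}S_{k+1}\la_k\n{g_k}^2\le\frac43\sum_{k<j}\la_k\D_k\le\bar D^2 .
\]
We also have
\[
\sum_{k<j}\frac{\la_k}{S_{k+1}}\le1+\log\frac{S_j}{\la_0}\le A,\qquad\text{where } A=1+\Lambda+\log j .
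\]
By the Cauchy--Schwarz inequality, $s_j\le\bar D\sqrt A$. Since $B\ge1$, it follows that $\eta_k\ge\frac13(2B\sqrt A)^{-3/2}$ for $1\le k\le j$. Using $\log(1+\eta)\ge\frac67\eta$ on $[0,1/3]$, we find
\[
\Lambda\ge\log\frac{\la_j}{\la_0}\ge\frac{2j}7\,(2B\sqrt A)^{-3/2}.
\]
Thus $j\le10B^{3/2}(1+\Lambda+\log j)^{7/4}$. This forces $j=O\bigl(B^{3/2}(1+\Lambda+\log B)^2\bigr)$ with an absolute constant, which proves the bound on $K$. Finally, $S_N\ge(N-K)/(2L)\ge N/(4L)$ for $N\ge2K$.
\end{proof}

Take $\rho=1/\sqrt\kappa$ and suppose $R\ge\rho$. Then the iterates stay within distance $O(R)$ of $x^*$, and the error is $O(LR^2/N)$, with absolute constants in both bounds. The curvature affects only the transient phase, which lasts $(\sqrt\kappa R)^{3/2}$ iterations up to logarithmic factors.

\section{Cycles}\label{sec:cycles}
We now show that the scheme~\eqref{scheme} can fail without damping. Throughout, $\Hy$ is the hyperbolic plane of curvature $-1$. We call a function \emph{admissible} if it is convex, of class $C^\infty$, and has a bounded gradient and a bounded Hessian. In particular, its gradient is globally Lipschitz.

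The orbits consist of straight runs and sharp corners. Inside a run the gradient is parallel, that is, $g_k=P_kg_{k-1}$, and so $\la_k=\gamma_k\la_{k-1}$. To describe a corner, define
\[
\Phi_\alpha(q)=\frac q{\sqrt{1+2q\cos\alpha+q^2}},\qquad q>0,\quad 0\le\alpha\le\pi/2 .
\]
This is an increasing bijection from $(0,\infty)$ onto $(0,1)$, and
\begin{equation}\label{Phi}
\frac q{1+q}\le\Phi_\alpha(q)\le\frac q{\sqrt{1+q^2}} .
\end{equation}

\begin{lemma}\label{lem:corner}
Let $c<1\le\gamma_k$. Suppose that at $x_k$ the direction back along the last step makes an angle $\alpha\le\pi/2$ with $-g_k$. Then, with $q=\n{g_k}/\n{g_{k-1}}$,
\[
\ell_k=c\,\Phi_\alpha(q)\,\ell_{k-1},\qquad\theta_k=c\,\Phi_\alpha(1/q).
\]
\end{lemma}
\begin{proof}
The vector $P_kg_{k-1}$ points back along the last step. Hence
\[
\n{g_k-P_kg_{k-1}}=\n{g_{k-1}}\sqrt{1+2q\cos\alpha+q^2}.
\]
The second term of the minimum in~\eqref{scheme} is therefore $c\,\Phi_\alpha(1/q)\la_{k-1}<\la_{k-1}$, so it equals $\la_k$. Finally, $\ell_k=q\theta_k\ell_{k-1}$.
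\end{proof}

The next lemma is a standard property of broken geodesics, stated with explicit constants. We write $\angle_p(x,y)$ for the angle at $p$ between the segments to $x$ and to $y$.

\begin{lemma}\label{lem:broken}
Let $p_0,p_1,\dots$ be a finite sequence in $\Hy$. Suppose that $d(p_{j-1},p_j)\ge5$ for all $j\ge1$, and that $\angle_{p_j}(p_{j-1},p_{j+1})\ge\pi/3$ at every interior vertex. Then for $i<j$
\begin{gather*}
d(p_i,p_j)\ge\sum_{r=i+1}^jd(p_{r-1},p_r)-3(j-i-1),\\
\angle_{p_j}(p_{j-1},p_i)\le\pi/20,\qquad\angle_{p_i}(p_{i+1},p_j)\le\pi/20 .
\end{gather*}
\end{lemma}
\begin{proof}
Consider a triangle in which two sides $u,v\ge5$ enclose an angle $\alpha\ge\pi/4$. Its third side $z$ satisfies
\[
e^z\ge\cosh z=\cosh u\cosh v-\sinh u\sinh v\cos\alpha\ge\tfrac14\cosh u\cosh v\ge e^{u+v}/16 .
\]
So $z\ge u+v-3$. The angle opposite to $u$ is acute, because $u<z$. By the law of sines, its sine is at most $\sinh u/\sinh z\le e^{-2}<\sin(\pi/20)$.

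Fix $i$ and use induction on $j$. If the first two claims hold for $j$, then $d(p_i,p_j)\ge5$ and $\angle_{p_j}(p_i,p_{j+1})\ge\pi/3-\pi/20\ge\pi/4$. The triangle $p_ip_jp_{j+1}$ then gives both claims for $j+1$. The third claim follows by reversing the sequence.
\end{proof}

We use two kinds of building blocks. Fix a smooth convex $\psi\colon[0,\infty)\to\R$ with $\psi(r)=r^2/2$ near $0$ and $\psi'=1$ on $[1,\infty)$. For $o\in\Hy$ put $b_o=\psi(d(\cdot,o))$. The distance $r$ to $o$ has the Hessian $\coth r\,(I-dr\otimes dr)$, so $b_o$ is admissible. It satisfies $r-1\le b_o\le r$, and its gradient is the unit radial field for $r\ge1$. The second block changes the gradient at one vertex only.

\begin{lemma}\label{lem:wall}
Let $\nu$ be a unit vector at $p\in\Hy$, and let $Z\subset\Hy\setminus\{p\}$ be finite. Suppose that the direction from $p$ to each point of $Z$ makes an angle less than $\pi/2$ with $\nu$. Then there is an admissible $w\ge0$ with $0<w(p)\le1$ and $\nabla w(p)=-\nu$ that vanishes on a neighborhood of the convex hull of $Z$.
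\end{lemma}
\begin{proof}
Take the line that meets the geodesic $t\mapsto\exp_p(t\nu)$ orthogonally at $t=\varepsilon>0$. Let $\delta$ be the signed distance to this line, positive on the side of $p$. For small $\varepsilon\le1$ we have $\delta<0$ on $Z$, and hence on its convex hull. Choose a smooth convex $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi'=1$ on $[\varepsilon,\infty)$, and put $w=\chi\circ\delta$. The Hessian of $w$ is
\[
\chi''(\delta)\,d\delta\otimes d\delta+\chi'(\delta)\tanh\delta\,(I-d\delta\otimes d\delta),
\]
which is bounded and positive semidefinite. The values at $p$ follow from $\delta(p)=\varepsilon$.
\end{proof}

\subsection{The hyperbolic plane}
\begin{theorem}\label{th:plane}
Let $c\in[1/2,1)$, $\la_0>0$ and $\theta_0\in[0,\infty]$. There are an admissible coercive function $f$ on $\Hy$ with a unique minimizer $o$, and a point $x_0$, such that the scheme~\eqref{scheme} with $\gamma_k=\sqrt{1+\theta_{k-1}}$ is periodic and $d(x_k,o)\ge17$ for all $k$.
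\end{theorem}
The orbit overshoots $o$, turns twice, and returns toward $o$ with growing steps. It then repeats the same excursion on the other side. In units of the overshooting step, the three outgoing steps have total length about $1+c+c^2\ge1.75$. The return needs only $\varphi=(1+\sqrt5)/2<1.62$ to rebuild a step of the same length.

\begin{proof}
Put $\ell=1000$. The iterates do not change if $f$ is multiplied by a positive number and $\la_0$ is divided by it. So we may assume $\la_0=\ell$.

\emph{Step 1: growth along a run.} For $\vartheta\in[0,1]$ let $\vartheta_0=\vartheta$ and $\vartheta_i=\sqrt{1+\vartheta_{i-1}}$. Define
\[
\Pi_0=1,\qquad\Pi_i(\vartheta)=\vartheta_1\cdots\vartheta_i,\qquad
\Sigma_m(\vartheta)=\frac{\Pi_0+\dots+\Pi_{m-1}(\vartheta)}{\Pi_m(\vartheta)} .
\]
Each $\Pi_i$ is nondecreasing in $\vartheta$. We have $\vartheta_i\to\varphi$ uniformly, $\vartheta_1\ge1$, and $\vartheta_i\ge\sqrt2$ for $i\ge2$. Hence $\Sigma_m\to\sum_{j\ge1}\varphi^{-j}=\varphi$ uniformly. Fix $m$ such that $\Pi_m(0)\ge10^5$ and $1.6\le\Sigma_m\le1.7$ on $[0,1]$.

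\emph{Step 2: one excursion.} For $(a,G)$ in the rectangle $[17,700]\times[\Pi_m(0)/10,\Pi_m(1)]$ put
\[
\ell_1=c\,\Phi_{\pi/3}(100)\,\ell,\qquad\ell_2=c\,\Phi_{\pi/3}(G/100)\,\ell_1 .
\]
Since $G\ge10^4$, inequality~\eqref{Phi} gives $495\le\ell_1\le1000$ and $245\le\ell_2\le1000$. Draw a broken geodesic $o,v_1,v_2,v_3$ with sides $\ell-a$, $\ell_1$, $\ell_2$, turning left at $v_1$ and $v_2$ with interior angles $\pi/3$. Let
\[
D=d(o,v_3),\qquad\beta=\angle_{v_3}(v_2,o),\qquad\vartheta=c\,\Phi_\beta(G).
\]
By Lemma~\ref{lem:broken}, $\beta\le\pi/20$ and $1734\le D+a\le3000$. Also $0.49\le\vartheta\le1$. Therefore the continuous map
\[
(a,G)\longmapsto\Bigl(\frac{D+a-\ell\,\Sigma_m(\vartheta)}2,\ \vartheta\,\Pi_m(\vartheta)\,\frac{\ell_2}{\ell}\Bigr)
\]
sends the rectangle into itself. By Brouwer's theorem it has a fixed point, and we use this point from now on. It satisfies
\begin{equation}\label{closing}
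D-a=\ell\,\Sigma_m(\vartheta),\qquad\frac{\vartheta\ell_2}{G}\,\Pi_m(\vartheta)=\ell .
\end{equation}

\emph{Step 3: the function.} Let $\sigma$ be the reflection in a line through $o$ that maps the ray $ov_1$ to the ray opposite to $ov_3$. It maps the ray $ov_3$ to the ray opposite to $ov_1$. Since $\angle_o(v_1,v_3)\le\pi/20$, Lemma~\ref{lem:broken} applies to the seven points
\[
\sigma v_3,\ \sigma v_2,\ \sigma v_1,\ o,\ v_1,\ v_2,\ v_3 .
\]
For $j=1,2$ let $\nu_j$ be the unit vector at $v_j$ pointing to $v_{j+1}$. The directions from $v_j$ to the other six points make angles at most $\pi/3+\pi/20$ with $\nu_j$. Put $G_1=100$ and $G_2=G$. The vector $G_j\nu_j+\nabla b_o(v_j)$ makes an angle less than $\pi/20$ with $\nu_j$. So a positive multiple $w_j$ of a function from Lemma~\ref{lem:wall} satisfies
\[
\nabla w_j(v_j)=-G_j\nu_j-\nabla b_o(v_j)
\]
and vanishes near the convex hull of the other six points. Define
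\[
f=b_o+w_1+w_2+(w_1+w_2)\circ\sigma .
\]
This function is admissible and invariant under $\sigma$. Since $f\ge b_o$ and $f(o)=0$, it is coercive and $o$ is its only minimizer. Moreover, $\nabla f(v_j)=-G_j\nu_j$ for $j=1,2$, and $f=b_o$ near the segments $[o,v_3]$ and $[o,\sigma v_3]$.

\emph{Step 4: the orbit.} Let $y\in[o,v_3]$ be at distance $a$ from $o$, and take $x_0=\sigma y$. The first step has length $\ell$, passes through $o$, and ends at $x_1=v_1$. Lemma~\ref{lem:corner} at $v_1$ and $v_2$ gives $x_2=v_2$, $x_3=v_3$ and $\la_2=\ell_2/G$, whatever $\theta_0$ is. At $v_3$ the gradient has norm $1$, so the same lemma gives $\theta_3=\vartheta$ and $\la_3=\vartheta\ell_2/G$.

From $v_3$ the iterates move toward $o$ with a parallel unit gradient, and $\la_{3+i}=\la_3\Pi_i(\vartheta)$. By~\eqref{closing}, the $m$ steps from $x_3$ cover the distance $D-a$, and $\la_{3+m}=\ell$. Hence $x_{3+m}=y=\sigma x_0$ and $\la_{3+m}=\la_0$. The next $m+3$ steps are the mirror images of the first ones, so the orbit has period $2(m+3)$. Its points are at distance at least $a\ge17$ from $o$.
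\end{proof}

\begin{remark}
The positive definite $2\times2$ matrices with the affine-invariant metric form the product of $\R$ and a rescaled $\Hy$. Adding the square of the Euclidean coordinate to $f$ shows that AdGD can cycle there as well.
\end{remark}

\subsection{Arbitrary constants}
The orbit above relies on the particular values of $c$ and $\varphi$. A Euclidean factor removes this dependence.

\begin{theorem}\label{th:all}
Let $c\in(0,1)$ and $\Gamma>1$. Put $\tau=1-1/\Gamma$, and let $n\ge144/(c\tau)^4$ be an integer. There are an admissible coercive function $f$ on $\Hy\times\R^n$, a point $x_0$ and $\la_0>0$ such that the scheme~\eqref{scheme} with $\gamma_k\equiv\Gamma$ is periodic and visits no minimizer of $f$.
\end{theorem}
One step of length about $\sqrt n\,T$ creates $n$ Euclidean runs of length $T$. Each run pays for one hyperbolic step, and the lengths of these $n$ steps add up linearly. For large $n$ the return in $\Hy$ pays for the first step again.

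\begin{proof}
We write points as $(h,t)\in\Hy\times\R^n$.

\emph{Step 1: a closed path.} Fix a broken geodesic $p_0,\dots,p_{n+1}$ in $\Hy$ with sides $6$ and interior angles $\pi/3$. By Lemma~\ref{lem:broken}, the distance $D=d(p_0,p_{n+1})$ lies in $[3n+6,6n+6]$. For $0\le j\le n$, the directions from $p_j$ to the other vertices make angles at most $\pi/3+\pi/20$ with the direction $\nu_j$ to $p_{j+1}$. Let $w_j$ be given by Lemma~\ref{lem:wall} for $p_j$, $\nu_j$ and the set of the other vertices. Put $\omega_j=w_j(p_j)\in(0,1]$.

For $T>0$ and an integer $m\ge2$, consider the following closed path from $(p_0,0)$.
\begin{itemize}
\item Jump $0$ is one step to $(p_1,(T,\dots,T))$. Its length is $J(T)=\sqrt{36+nT^2}$.
\item For $j=1,\dots,n$ in turn, run $j$ lowers $t_j$ from $T$ to $0$. Then jump $j$ moves $h$ from $p_j$ to $p_{j+1}$ in one step.
\item Run $n+1$ moves $h$ from $p_{n+1}$ to $p_0$ along the segment.
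\end{itemize}
Each run is divided into $m$ steps whose lengths increase by the factor $\Gamma$. The last step is the fraction $\tau_m=\tau/(1-\Gamma^{-m})\in(\tau,1)$ of the run. The first step is at most the fraction $\Gamma^{1-m}$.

Wherever a run and a jump meet, the interior angle is at most $\pi/2$. At the two ends of run $n+1$ this follows from Lemma~\ref{lem:broken}. At the start of run $1$ the coordinate $t_1$ reverses its direction. All other corners are right angles.

\emph{Step 2: the norms of the gradients.} At a corner with angle $\alpha$, let $r$ be the ratio of the outgoing step length to the incoming one. If $r<c$, put $q=\Phi_\alpha^{-1}(r/c)$. By Lemma~\ref{lem:corner}, the scheme produces the required step length if the norm of the gradient is multiplied by $q$ at this corner. We choose $m$ and $T$ so that all these factors are defined and their product is $1$.

Define $T_*$ by $J(T_*)=c\tau_mD$, and let $T\in[T_*/2,T_*)$. The choice of $n$ gives $c\tau n\ge144$, and therefore $2c\tau\sqrt n\le T_*\le D$. Consequently
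\begin{equation}\label{last}
\tau_mD\ge\tau_mT\ge c\tau^2\sqrt n\ge12/c .
\end{equation}
Fix $\varepsilon\in(0,1/3)$ with $(6n+6)\varepsilon<\min_j\omega_j/2$. There are three kinds of corners.
\begin{itemize}
\item At the start of jump $j\ge1$ we have $r=6/(\tau_mT)\le c/2$. By~\eqref{Phi}, $q\le1$.
\item At the start of a run we have $r\le\Gamma^{1-m}D/6$. We fix $m$ so large that $q\le\varepsilon$ at all these corners, for every $T\in[T_*/2,T_*]$.
\item At the start of jump $0$ we have $r/c=J(T)/J(T_*)<1$. For $T=T_*/2$ this ratio is at most $1/\sqrt2$, so $q\le3$ by~\eqref{Phi}. As $T\to T_*$, we have $q\to\infty$, again by~\eqref{Phi}.
\end{itemize}
The factors of the first two kinds are continuous and positive on $[T_*/2,T_*]$. Thus the product of all factors is continuous in $T$, is less than $1$ at $T_*/2$, and tends to infinity as $T\to T_*$. Fix $T$ for which it equals $1$.

We can now assign a gradient norm $u_j>0$ to each run $j$ and a norm $M_j>0$ to each jump $j$, so that the ratio at every corner is $q$. These numbers satisfy
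\begin{equation}\label{ladder}
M_j\le u_j,\qquad u_{j+1}\le\varepsilon M_j\qquad(1\le j\le n).
\end{equation}

\emph{Step 3: the function.} To each run $j$ we attach a function $U_j$, and to each jump $j$ a function $W_j$:
\begin{align*}
U_j&=u_j(t_j-1),&W_j&=M_j\bigl(w_j(h)-\omega_j/2\bigr)\qquad(1\le j\le n),\\
U_{n+1}&=u_{n+1}\bigl(b_{p_0}(h)-1\bigr),&W_0&=\frac{M_0}{J(T)}\Bigl(6\bigl(w_0(h)-\omega_0\bigr)-T\sum_{i=1}^nt_i\Bigr).
\end{align*}
All of them are admissible. At the starting point of each step, the negative gradient of the attached function points along the step and has the assigned norm. Add one more admissible function
\[
V=b_{p_0}(h)+\sqrt{1+\n t^2}-C_0,
\]
where $C_0$ is so large that $V<0$ on the path.

We claim that at the starting point of each step the attached function is strictly larger than all the others. At all these points $W_0\le0$, because $t_i\ge0$ and, by convexity, $w_0\le\omega_0$. Also $U_j\le(6n+6)u_j$ for all $j$. We check the three cases.
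\begin{itemize}
\item Suppose the step belongs to run $j$ or jump $j$, with $1\le j\le n$. Then $h=p_j$, so $W_j=M_j\omega_j/2>0$. The functions $U_i$ with $i<j$ and $W_i$ with $i\notin\{0,j\}$ are negative. For $i>j$, inequality~\eqref{ladder} gives $U_i\le(6n+6)\varepsilon M_j<W_j$. On run $j$ we have $t_j\ge12$ by~\eqref{last}, so $U_j\ge11u_j>W_j$. At the start of jump $j$ we have $U_j<0$.
\item Suppose the step belongs to run $n+1$. Then $d(h,p_0)\ge12$ by~\eqref{last}, so $U_{n+1}>0$. All other functions are nonpositive, because $t=0$ and $w_1,\dots,w_n$ vanish on $[p_0,p_{n+1}]$.
\item At the start $(p_0,0)$ of jump $0$ we have $W_0=0$, and all other functions are negative.
\end{itemize}

Denote all these functions by $F_i$. Let $\xi_i$ be independent random variables with a smooth even density supported in $[-\delta,\delta]$, and put
\[
f(x)=\mathbb E\max_i\bigl(F_i(x)+\xi_i\bigr).
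\]
This is a smooth, convex and nondecreasing function of the values $F_i(x)$, with bounded first and second derivatives. Hence $f$ is admissible. It is coercive because $f\ge V$. For small $\delta>0$, the claim shows that $f$ coincides with the attached function near each of the finitely many starting points.

Start the scheme at $x_0=(p_0,0)$ with $\la_0=J(T)/M_0$. Inside a run the gradient is parallel, so the step length is multiplied by $\Gamma$. At the corners the step lengths are the required ones by Step~2. Thus the iterates follow the closed path forever. The gradient is nonzero at each of them, so none is a minimizer.
\end{proof}

\section{Conclusion}
The convergence theory of adaptive gradient descent does not extend to negative curvature. The published rules can cycle on the hyperbolic plane, and no choice of a constant growth factor and a safety factor is safe on all manifolds with curvature in $[-1,0]$. Damping the growth by the path length restores convergence and the $O(1/N)$ rate under local smoothness, at no extra cost per iteration.

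Our periodic orbits start from specially chosen points, and we do not claim that they attract nearby orbits. We also leave open the shortest possible transient phase in Theorem~\ref{th:rate}, and the case of manifolds whose curvature is not bounded below.

\begin{thebibliography}{99}
\bibitem{AM} A.~Ansari-\"Onnestam and Y.~Malitsky. Adaptive gradient descent on Riemannian manifolds with nonnegative curvature. arXiv preprint, 2025.
\bibitem{CE} J.~Cheeger and D.~G. Ebin. \emph{Comparison Theorems in Riemannian Geometry}. North-Holland, 1975.
\bibitem{CB} C.~Criscitiello and N.~Boumal. Curvature and complexity: better lower bounds for geodesically convex optimization. In \emph{COLT}, 2023.
\bibitem{DSN} D.~Dodd, L.~Sharrock, and C.~Nemeth. Learning-rate-free stochastic optimization over Riemannian manifolds. In \emph{ICML}, 2024.
\bibitem{FLP} O.~P. Ferreira, M.~S. Louzeiro, and L.~F. Prudente. Gradient method for optimization on Riemannian manifolds with lower bounded curvature. \emph{SIAM J. Optim.}, 29(4), 2019.
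\bibitem{HVC} P.~T. Hoai, N.~T. Vinh, and N.~P.~H. Chung. A novel stepsize for gradient descent method. \emph{Oper. Res. Lett.}, 53, 2024.
\bibitem{LTSP} P.~Latafat, A.~Themelis, L.~Stella, and P.~Patrinos. Adaptive proximal algorithms for convex optimization under local Lipschitz continuity of the gradient. \emph{Math. Program.}, 2024.
\bibitem{MM20} Y.~Malitsky and K.~Mishchenko. Adaptive gradient descent without descent. In \emph{ICML}, 2020.
\bibitem{MM24} Y.~Malitsky and K.~Mishchenko. Adaptive proximal gradient method for convex optimization. In \emph{NeurIPS}, 2024.
\bibitem{MP} Y.~Malitsky and T.~Pock. A first-order primal-dual algorithm with linesearch. \emph{SIAM J. Optim.}, 28(1), 2018.
\bibitem{MRP} D.~Mart\'inez-Rubio, C.~Roux, and S.~Pokutta. Convergence and trade-offs in Riemannian gradient descent and Riemannian proximal point. In \emph{ICML}, 2024.
\bibitem{PSWBM} J.~Park, J.~J. Suh, B.~Wang, A.~Bhattacharya, and S.~Ma. Adaptive gradient descent on Riemannian manifolds and its applications to Gaussian variational inference. In \emph{ICLR}, 2026.
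\bibitem{ZS} H.~Zhang and S.~Sra. First-order methods for geodesically convex optimization. In \emph{COLT}, 2016.
\end{thebibliography}

\end{document}
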